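\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\cG}{\mathcal G}
\newcommand{\bn}{\mathbf n}

\begin{document}
\title[Exact thresholds for pseudo $s$-th powers]{Exact additive thresholds\\ for sequences of pseudo $s$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random sequence of pseudo $s$-th powers. Cilleruelo, Deshouillers, Lambert and Plagne showed that, almost surely, every large $n$ is a sum of $s+1$ elements of $A$, one of them below $(c\log n)^s$, provided $c>(\lambda_s(1-2\lambda_s))^{-1}$, where $\lambda_s=\Gamma(1+1/s)^s/s!$. We prove that this holds if and only if $c>\lambda_s^{-1}$, and we describe the boundary by an integral test, which yields a law of the iterated logarithm for the least summand. We also characterise the fixed sequences that are almost surely additive complements of $sA$. Finally, when the complement may depend on $A$, we determine its least possible counting function up to a bounded term.
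\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $s\ge2$. In the model of the $s$-th powers due to Erd\H os and R\'enyi \cite{ER60}, a random set $A\subset\NN=\{1,2,\dots\}$ contains each integer $x$, independently of the others, with probability
$$
p_x=\frac1s\,x^{-1+1/s}.
$$
We write $B(x)=|B\cap[1,x]|$ for the counting function of a set $B$. Almost surely $A(x)\sim x^{1/s}$, and $A$ is called a sequence of \emph{pseudo $s$-th powers}.

The set $sA$ of sums of $s$ elements of $A$ is governed by the constant
$$
\lambda=\lambda_s=\frac{\Gamma(1+1/s)^s}{s!}<\frac12 .
$$
Its density is almost surely $1-e^{-\lambda}$ (Goguel \cite{G75}; see also Landreau \cite{L95}), and its longest gaps below $x$ are of size $\lambda^{-1}\log x$ in the $\limsup$ sense (Cilleruelo and Deshouillers \cite{CD}). One more summand suffices to reach all large integers, as Deshouillers and Iosifescu \cite{DI} proved. We are interested in how small this last summand can be, that is, in
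$$
\ell(n)=\min\{a\in A:\ n-a\in sA\}\qquad(\min\emptyset=\infty).
$$
Cilleruelo, Deshouillers, Lambert and Plagne \cite[Theorem 1]{CDLP} proved that almost surely $\ell(n)<(c\log n)^s$ for all large $n$, when $c>(\lambda(1-2\lambda))^{-1}$. They expected this to fail for $c<\lambda^{-1}$, and left the point open. For $s=2$ the two constants are about $11.9$ and $2.55$. We know of no later improvement.

Our main result locates the boundary exactly. Throughout, $L=L(n)=\lambda^{-1}\log n$.

\begin{thm}\label{th1}
Let $\varphi$ be a positive nondecreasing function on $(0,\infty)$. The probability that every large enough integer $n$ has a representation
$$
n=a_1+\cdots+a_{s+1},\qquad a_i\in A,\qquad a_{s+1}\le\big(L+\sqrt L\,\varphi(L)\big)^s,
$$
is $1$ if the integral
$$
\mathcal I(\varphi)=\int_1^\infty\varphi(t)\,e^{-\varphi(t)^2/2}\,\frac{dt}t
$$
converges, and $0$ if it diverges.
\end{thm}

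Taking $\varphi(t)=(1\pm\varepsilon)\sqrt{2\log\log t}$ for large $t$, we obtain the following.

\begin{cor}
Almost surely,
$$
\limsup_{n\to\infty}\frac{\ell(n)^{1/s}-\lambda^{-1}\log n}{\sqrt{2\lambda^{-1}\log n\,\log\log\log n}}=1 .
$$
In particular, the conclusion of \cite[Theorem 1]{CDLP} holds almost surely if $c>\lambda^{-1}$, and fails almost surely if $c\le\lambda^{-1}$.
\end{cor}

Behind Theorem \ref{th1} lies a criterion that requires no regularity at all.

\begin{thm}\label{th2}
Let $g:\NN\to[0,\infty)$ be any function. Almost surely, $\ell(n)\le g(n)$ holds for all large $n$ if and only if $\sum_ne^{-\lambda A(g(n))}<\infty$.
\end{thm}

The same method applies to the \emph{additive complements} of $sA$, the sets $B\subset\NN$ for which $sA+B$ contains every large integer. By \cite[Theorems 2 and 3]{CDLP}, a fixed $B$ is almost surely a complement if $\liminf B(n)/\log n>\lambda^{-1}$, and almost surely not one if this lower limit is smaller than $\lambda^{-1}$. That paper also shows by examples that both behaviours occur in the case of equality. The next theorem decides every case.

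\begin{thm}\label{th3}
Let $B\subset\NN$ be fixed. The probability that $B$ is an additive complement of $sA$ is $1$ if $\sum_ne^{-\lambda B(n)}$ converges, and $0$ otherwise.
\end{thm}

For instance, if $B(n)=\lambda^{-1}(\log n+\log\log n+c\log\log\log n)+O(1)$, the condition is $c>1$.

There are uncountably many sets $B$, so these results give no lower bound for a complement chosen with knowledge of $A$. Such complements can indeed be thinner, and we find by how much.

\begin{thm}\label{th4}
There is a constant $C=C(s)$ such that the following hold almost surely.
\begin{itemize}
\item[(i)] Every additive complement $B$ of $sA$ satisfies
$$
\sum_{n\le x}e^{-\lambda B(n)}\le C\log^2x\qquad\text{for all large }x.
$$
\item[(ii)] Some additive complement $B$ of $sA$, contained in $A$, satisfies
$$
B(x)\le\lambda^{-1}(\log x-\log\log x)+C\qquad\text{for all large }x.
$$
\item[(iii)] Some additive complement $B$ of $sA$ satisfies
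$$
B(x)\le\lambda^{-1}(\log x-2\log\log x)+C\qquad\text{for arbitrarily large }x.
$$
\end{itemize}
\end{thm}

By (i), both (ii) and (iii) become false if $+C$ is replaced by a sufficiently negative constant. For (ii) this is because $\sum_{n\le x}(\log n)/n\sim\frac12\log^2x$, and for (iii) because the sum in (i) is at least $\lfloor x\rfloor e^{-\lambda B(x)}$. We do not determine the best values of these constants. In all four theorems, the positive statements hold with pairwise distinct $a_1,\dots,a_s$, while the negative ones allow repetitions.

As in \cite{DI,CD,CDLP}, the basic tool is Janson's inequality. The correlation term responsible for the factor $1-2\lambda$ in \cite{CDLP} comes from representations sharing their small summand. It disappears once we condition on the small elements of $A$, whose fluctuations then produce the integral test. Theorem \ref{th4} (i) requires probabilities as small as $\exp(-C\log^2x)$, which we obtain by deleting representations.

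Section \ref{sec2} collects the auxiliary results. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec3}, and Theorem \ref{th3} in Section \ref{sec4}. Section \ref{sec5} is devoted to the lower bound in Theorem \ref{th4}, and Section \ref{sec6} to the two constructions.

\section{Notation and preparatory lemmas}\label{sec2}

Implied constants depend only on $s$, unless we say otherwise. Intervals used as sets of summands are intervals of integers, and $\II$ denotes an indicator function. Let $S\subset sA$ be the set of sums of $s$ distinct elements of $A$.

Put $q_x=p_x/(1-p_x)\le2p_x$. For a finite set $\omega\subset\NN$, put $p(\omega)=\prod_{x\in\omega}p_x$ and $q(\omega)=\prod_{x\in\omega}q_x$. We write $\omega\sim\omega'$ when $\omega$ and $\omega'$ are different and intersect. The \emph{support} of a representation $z=x_1+\cdots+x_t$ in positive integers is the set $\{x_1,\dots,x_t\}$. Let $\Omega_z$ be the family of supports of representations of $z$ with $s$ summands, and $\Omega_z^*$ the subfamily of those with $s$ elements.

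We shall use four classical results. In the first two, $\Omega$ is a finite family of nonempty finite subsets of $\NN$, and $\Delta=\sum p(\omega\cup\omega')$, the sum running over $\omega\sim\omega'$ in $\Omega$.

\smallskip
\noindent\emph{The inequalities of Harris and Janson} \cite{AS}. We have
$$
\prod_{\omega\in\Omega}(1-p(\omega))\le\Prob(\text{no $\omega\in\Omega$ is contained in }A)\le\exp\Big(-\sum_{\omega\in\Omega}p(\omega)+\Delta\Big).
$$

\noindent\emph{Poisson approximation} \cite[Theorem 2]{AGG}. The law of $(\II(\omega\subset A))_{\omega\in\Omega}$ is within total variation distance $O(\Delta+\sum_\omega p(\omega)^2)$ of the law of independent Poisson variables with means $p(\omega)$.

\smallskip
\noindent\emph{L\'evy's Borel--Cantelli lemma} \cite[\S12.15]{W}. If $(\mathcal F_i)$ is a filtration and $E_i\in\mathcal F_i$, then almost surely infinitely many $E_i$ occur if and only if $\sum_i\Prob(E_i\mid\mathcal F_{i-1})=\infty$.

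\smallskip
\noindent\emph{Feller's test} \cite{F}. Let $W_k$ be the sum of the first $k$ terms of a sequence of independent, identically distributed variables with mean $0$, variance $1$ and finite third absolute moment. Let $\psi$ be positive and nondecreasing. Then $W_k>\sqrt k\,\psi(k)$ holds infinitely often with probability $0$ if $\mathcal I(\psi)<\infty$, and with probability $1$ otherwise.

\begin{lem}\label{sums}
Let $2\le z\le z'$.
\begin{itemize}
\item[(i)] For $1\le t\le s$, the sum of $p(\omega)$ over the supports of the representations of $z$ with $t$ summands is $\ll z^{-1+t/s}$.
\item[(ii)] The sum of $p(\omega\cup\omega')$ over $\omega\in\Omega_z^*$, $\omega'\in\Omega_{z'}^*$, $\omega\sim\omega'$, is $\ll z^{-1/s}\log z$.
\item[(iii)] The sums of $p(\omega)$ and of $q(\omega)$, over either $\Omega_z$ or $\Omega_z^*$, are all equal to $\lambda+O(z^{-1/s}\log z)$.
\end{itemize}
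\end{lem}

\begin{proof}
Part (i) for $t<s$ and part (ii) are in \cite[Lemma 1 and Section 3.1]{CD}. It is also shown there that the supports in $\Omega_z\setminus\Omega_z^*$ contribute $O(z^{-1/s})$. Part (i) for $t=s$ follows from (iii).

For (iii), let $r$ be $p$ or $q$, with $r_0=0$. It suffices to estimate the convolution power $r^{*s}(z)$ and divide by $s!$. Let $c_x$ be the coefficient of $u^x$ in $\Gamma(1+1/s)(1-u)^{-1/s}$. Then $c^{*s}(z)=s!\,\lambda$ and $c^{*(s-1)}(y)\ll(1+y)^{-1/s}$. By Stirling's formula, $r_x\ll c_x$ and $r_x-c_x\ll(1+x)^{-1}$. Replacing the factors $r$ by $c$ one at a time gives
$$
r^{*s}(z)-s!\,\lambda\ll\sum_{0\le x\le z}(1+x)^{-1}(1+z-x)^{-1/s}\ll z^{-1/s}\log z.\qedhere
$$
\end{proof}

The next lemma says that the large elements of $sA$ behave almost independently, even when the beginning of $A$ is known. The choice $H=0$ gives an unconditional statement.

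\begin{lem}\label{void}
Let $N$ be large, $0\le H\le\sqrt N$, and let $Z$ be a set of at most $(\log N)^{20}$ integers, all at least $N$. Condition on any value of $A\cap[1,H]$ with $A(H)\le2H^{1/s}$. Then each of the events $Z\cap S=\emptyset$ and $Z\cap sA=\emptyset$ has probability
$$
e^{-\lambda|Z|}\big(1+O(N^{-1/(4s)})\big).
$$
\end{lem}

\begin{proof}
We need an upper bound for the first event and a lower bound for the second.

Apply Janson's inequality to the sets $\omega\in\Omega_z^*$, $z\in Z$, which avoid $[1,H]$. For each $z$, the discarded sets have total weight $\ll\sum_{x\le H}p_x(z-x)^{-1/s}\ll N^{-1/(2s)}$. By Lemma \ref{sums}, we get
$$
\sum p(\omega)=|Z|\big(\lambda+O(N^{-1/(2s)})\big),\qquad\Delta\ll|Z|^2N^{-1/s}\log N .
$$
This proves the upper bound.

If $z\in Z$ lies in $sA$, then for some $0\le t<s$ and some sum $y$ of $t$ elements of $A\cap[1,H]$, the set $A$ contains the support $\omega\subset(H,\infty)$ of a representation of $z-y$ with $s-t$ summands. For each $z$, these supports have total weight at most
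$$
\lambda+O(N^{-1/s}\log N)+O\Big(\sum_{t=1}^{s-1}A(H)^tN^{-t/s}\Big)=\lambda+O(N^{-1/(2s)}).
$$
Each contains an element at least $N/s$, so $p(\omega)\ll N^{-1/2}$. Harris's inequality gives the lower bound.
\end{proof}

We shall meet translates $n-B$ that overlap. Whatever the additive structure of $B$, these overlaps cost only a constant factor. Put $\kappa=2\sum_{t\ge0}(t+1)^2e^{-\lambda t}$.

\begin{lem}\label{overlap}
Let $I$ be a finite set of integers. For $n\in I$, let $B_n$ be a finite initial segment of one sequence $b_1<b_2<\cdots$, and put $Z_n=n-B_n$. Then
$$
\sum_{\substack{n,m\in I\\ Z_n\cap Z_m\ne\emptyset}}e^{-\lambda|Z_n\cup Z_m|}\le\kappa\sum_{n\in I}e^{-\lambda|Z_n|}.
$$
\end{lem}

\begin{proof}
At the cost of a factor $2$, assume $|Z_m|\ge|Z_n|$. Let $t=|Z_m\setminus Z_n|$, so that $|Z_n\setminus Z_m|\le t$. Write the largest common element as $n-b_i=m-b_{i'}$. The $i-1$ larger elements of $Z_n$ are outside $Z_m$, so $i\le t+1$. Likewise $i'\le t+1$. Given $n$ and $t$, there are therefore at most $(t+1)^2$ values of $m=n-b_i+b_{i'}$, and each contributes $e^{-\lambda|Z_n|}e^{-\lambda t}$.
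\end{proof}

The last lemma is a standard form of the method of bounded differences; see \cite{Wa} for much more general statements.

\begin{lem}\label{conc}
Let $\cG$ be a family of subsets of $[1,N]$, closed under taking subsets, and suppose that $A'=A\cap[1,N]$ satisfies $\Prob(A'\notin\cG)\le N^{-2}$, where $N\ge2$. Let $f$ map the subsets of $[1,N]$ to $[0,N]$, with $|f(E)-f(E\setminus\{a\})|\le\Lambda$ whenever $a\in E\in\cG$. Then, for $u>0$,
$$
\Prob\Big(A'\in\cG,\ |f(A')-\E f(A')|>u\Lambda N^{1/(2s)}+1/N\Big)\le2e^{1-u}.
$$
\end{lem}

\begin{proof}
Passing through intersections, we see that $f$ is $\Lambda$-Lipschitz on $\cG$ for the Hamming distance. Extend it from $\cG$ to a $\Lambda$-Lipschitz function $\tilde f$ with values in $[0,N]$. Then $|\E\tilde f-\E f|\le1/N$. Expose the events $x\in A$ in increasing order. The martingale increments of $\tilde f$ are $(\II(x\in A)-p_x)\theta_x$, with $\theta_x$ predictable and $|\theta_x|\le\Lambda$. For $y=\pm\Lambda^{-1}N^{-1/(2s)}$, it follows that
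$$
\E e^{y(\tilde f-\E\tilde f)}\le\exp\Big(y^2\Lambda^2\sum_{x\le N}p_x\Big)\le e .
$$
Markov's inequality concludes the proof.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec3}

We begin with a covering criterion in which the admissible last summands may depend on the small elements of $A$.

\begin{prop}\label{crit}
Fix $\theta>0$ and $\mathcal N\subset\NN$. For $n\in\mathcal N$, let $B_n$ be an initial segment of one, possibly random, increasing sequence of positive integers. Suppose that $B_n$ is determined by $A\cap[1,n^{1/9}]$ and that, for large $n$,
$$
B_n\subset[1,(1-\theta)n],\qquad|B_n|\le\log^2n .
$$
Then the following holds almost surely. If $\sum_{n\in\mathcal N}e^{-\lambda|B_n|}$ converges, then $n\in S+B_n$ for all large $n\in\mathcal N$. If it diverges, then $n\notin sA+B_n$ for infinitely many $n\in\mathcal N$.
\end{prop}

\begin{proof}
Let $\Sigma$ be either $S$ or $sA$. Put $N_j=2^{3^j}$, and let $\mathcal F_j$ be generated by $A\cap[1,N_j]$. Let $Y_j$ be the number of $n\in\mathcal N\cap(N_j,N_{j+1}]$ with $n\notin\Sigma+B_n$, and let $\mu_j$ be the sum of $e^{-\lambda|B_n|}$ over all $n\in\mathcal N\cap(N_j,N_{j+1}]$. Then $Y_j$ is $\mathcal F_{j+1}$-measurable, while the relevant sets $B_n$ are $\mathcal F_{j-1}$-measurable.

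Almost surely, for all large $j$, Lemma \ref{void} applies with $N=\theta N_j$ and $H=N_{j-1}$ to the sets $n-B_n$ and to unions of two of them. With Lemma \ref{overlap}, it gives
$$
\mu_j/2\le\E(Y_j\mid\mathcal F_{j-1})\le2\mu_j,\qquad\E(Y_j^2\mid\mathcal F_{j-1})\le2(\mu_j^2+\kappa\mu_j).
$$
By the inequalities of Cauchy--Schwarz and Markov,
$$
\frac{\mu_j}{8(\mu_j+\kappa)}\le\Prob(Y_j>0\mid\mathcal F_{j-1})\le2\mu_j .
$$
Apply L\'evy's lemma separately to even and odd $j$. Almost surely, $Y_j>0$ for infinitely many $j$ if and only if $\sum\mu_j=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $B_n'$ consist of the first $\min(A(n^{1/9}),\lfloor\log^2n\rfloor)$ elements of $A$, and put $B_n=B_n'\cap[1,g(n)]$. Proposition \ref{crit} applies to both families. Almost surely $|B_n'|=\lfloor\log^2n\rfloor$ for large $n$. Hence $n\in S+B_n'$ for large $n$, and the series $\sum e^{-\lambda|B_n|}$ and $\sum e^{-\lambda A(g(n))}$ converge or diverge together.

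If they converge, then $n\in S+B_n$, and so $\ell(n)\le g(n)$, for all large $n$. If they diverge, then $n\notin sA+B_n$ infinitely often. For such an $n$, if large, we have $B_n\ne B_n'$. Thus $B_n=A\cap[1,g(n)]$, and $\ell(n)>g(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
First assume that $2\le\varphi(t)\le\log t$ for large $t$. Put $G(t)=(t+\sqrt t\,\varphi(t))^s$. This function is nondecreasing, and for large $k$ there are $\asymp e^{\lambda k}$ integers $n$ with $k\le L(n)<k+1$. By Theorem \ref{th2}, we must therefore decide the convergence of
\begin{equation}\label{series}
\sum_ke^{\lambda(k-A(G(k)))}.
\end{equation}

Let $\Pi$ be a Poisson process of rate $1$, and put
$$
\tau_x=-\sum_{y\le x}\log(1-p_y)=x^{1/s}+O(\log x).
$$
We may realise $A$ as the set of $x$ with $\Pi(\tau_x)>\Pi(\tau_{x-1})$. The difference $\Pi(\tau_x)-A(x)$ is nonnegative and nondecreasing, with mean $\ll\sum_{y\le x}p_y^2\ll\log x$. Markov's inequality at $x=2^j$ and the Borel--Cantelli lemma show that it is almost surely $O(\log^3x)$ for large $x$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely
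$$
\Pi(k+h)-\Pi(k)=h+O(k^{1/3})\qquad(|h|\le2\sqrt k\log k)
$$
for all large integers $k$. Writing $W_k=k-\Pi(k)$, we deduce that
$$
k-A(G(k))=W_k-\sqrt k\,\varphi(k)+O(k^{1/3}).
$$

The functions $\varphi\pm1/\varphi$ are eventually positive and nondecreasing, and their integrals $\mathcal I$ converge if and only if $\mathcal I(\varphi)$ does. If $\mathcal I(\varphi)<\infty$, Feller's test for $\varphi-1/\varphi$ gives $W_k-\sqrt k\,\varphi(k)\le-\sqrt k/\log k$ for all large $k$. So \eqref{series} converges. If $\mathcal I(\varphi)=\infty$, the test for $\varphi+1/\varphi$ gives $W_k-\sqrt k\,\varphi(k)\ge\sqrt k/\log k$ infinitely often. So \eqref{series} diverges.

It remains to remove the assumption on $\varphi$. If $\varphi<2$ everywhere, then $\mathcal I(\varphi)=\infty$, and the result follows from that for the constant $2$. Otherwise, replace $\varphi(t)$ by $\min(\varphi(t),\log t)$ for large $t$. This does not affect the convergence of the integral. It changes the event in question only by a null set, because we have just seen that almost surely $\ell(n)\le(L+\sqrt L\log L)^s$ for all large $n$.
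\end{proof}

The conditioning is essential. With $H=(c\log n)^s$, Lemma \ref{void} and the positive correlation of decreasing functions of $A(H)$ give
$$
\Prob(\ell(n)>H)\gg\E e^{-\lambda A(H)}=n^{-c(1-e^{-\lambda})+o(1)}.
$$
These probabilities are not summable when $\lambda^{-1}<c<(1-e^{-\lambda})^{-1}$, although almost surely only finitely many of the events occur.

\section{Proof of Theorem \ref{th3}}\label{sec4}

Elements of $B$ close to $n$ fall outside the scope of Proposition \ref{crit}. We show that enough integers $n$ stay away from $B$.

Let $R$ be the least positive integer with $e^{-\lambda2^{R-1}}\le1/4$. For $j\ge R$, divide $(2^j,2^{j+1}]$ into $2^{R-1}$ intervals of equal length. Call $j$ \emph{regular} for $B$ if one of them is disjoint from $B$. In that case let $I_j$ be the upper half of the first such interval, and put
$$
B^{(j)}=B\cap[1,\max I_j],\qquad v_j=|I_j|\,e^{-\lambda|B^{(j)}|}.
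$$
Then $B\cap[1,n]=B^{(j)}$ for all $n\in I_j$, and
\begin{equation}\label{reg}
I_j\subset(2^j,2^{j+1}],\qquad|I_j|=2^{j-R},\qquad I_j-B^{(j)}\subset(2^{j-R},2^{j+1}].
\end{equation}
If $j$ is not regular, put $v_j=0$.

\begin{lem}\label{regular}
For every $B\subset\NN$ and $J\ge R$, we have
$$
\sum_{n\le2^J}e^{-\lambda B(n)}\ll1+\sum_{R\le j<J}v_j .
$$
\end{lem}

\begin{proof}
Put $u_j=2^je^{-\lambda B(2^j)}$. The left side is at most $2^R+\sum_{R\le j<J}u_j$. If $j$ is regular, then $u_{j+1}\le2^{R+1}v_j$. Otherwise $B$ has at least $2^{R-1}$ elements in $(2^j,2^{j+1}]$, and $u_{j+1}\le u_j/2$. It remains to sum the inequality $u_{j+1}\le u_j/2+2^{R+1}v_j$ over $j$.
\end{proof}

Suppose that $\sum e^{-\lambda B(n)}$ converges. Let $B_n$ consist of the first $\min(B(n/2),\lfloor\log^2n\rfloor)$ elements of $B$. Then $\sum e^{-\lambda|B_n|}$ converges, and Proposition \ref{crit} shows that $B$ is almost surely a complement.

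Suppose that the series diverges. Then $\sum v_j=\infty$ by Lemma \ref{regular}. Let $\mathcal N$ be the set of $n\in\bigcup_jI_j$ with $B(n)\le\log^2n$, and put $B_n=B\cap[1,n]$. The integers with $B(n)>\log^2n$ make a finite contribution, so $\sum_{n\in\mathcal N}e^{-\lambda|B_n|}=\infty$. By \eqref{reg}, Proposition \ref{crit} applies with $\theta=2^{-R-1}$. Almost surely, infinitely many integers lie outside $sA+B$. This proves Theorem \ref{th3}.

\section{Proof of Theorem \ref{th4}: the lower bound}\label{sec5}

We shall take a union bound over all candidates for $B$. This calls for an exponentially small bound on the probability that a given candidate succeeds.

A \emph{configuration of level $J$} consists of a nonempty set $\mathcal J$ of integers in $[J,2J)$, all congruent modulo $R+1$, and, for each $j\in\mathcal J$, an interval $I_j$ and a set $B^{(j)}\subset\NN$. We require \eqref{reg} and
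$$
v_j:=|I_j|e^{-\lambda|B^{(j)}|}\ge1 .
$$
In particular $|B^{(j)}|\le2J/\lambda$. The \emph{mass} of the configuration is $\mu=\sum_{j\in\mathcal J}v_j$. It is \emph{covered} if $I_j\subset sA+B^{(j)}$ for all $j\in\mathcal J$. Let $\cG_J$ be the event that $A(2^j)\le2\cdot2^{j/s}$ for all $J\le j\le2J$. Almost surely it holds for all large $J$.

\begin{prop}\label{tail}
There is $c_0=c_0(s)>0$ such that, for large $J$ and every configuration of level $J$ with $J^2\le\mu\le J^3$,
$$
\Prob(\cG_J\text{ holds and the configuration is covered})\le e^{-c_0\mu}.
$$
\end{prop}

The proof compares $A$ with a set in which the representations of some random integers have been deleted. It is related to the use of switchings and size-biased couplings in \cite{CGJ}. The difficulty is that a deletion may uncover other integers too, and we must show that it seldom uncovers many.

\subsection{Deleting representations}
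Fix the configuration. Only $A\cap[1,2^{2J}]$ matters, and in the proof of the proposition we call this set $A$. Let $I=\bigcup_jI_j$. For $n\in I_j$, put
$$
Z_n=n-B^{(j)},\qquad w_n=e^{-\lambda|Z_n|},\qquad\nu(n)=w_n/\mu .
$$
Thus $\nu$ is a probability measure on $I$, uniform on each $I_j$. The sets $Z_n$ are nonempty, since $v_j\le J^3$.

Call $n,m\in I$ \emph{adjacent} if $Z_n\cap Z_m\ne\emptyset$; this includes $n=m$. By \eqref{reg} and the congruence condition, adjacent integers belong to the same $I_j$. So each $n$ is adjacent to $O(J^2)$ integers. A set is \emph{separated} if no two distinct elements of it are adjacent. Put
$$
U(A)=\{n\in I:\ Z_n\cap sA=\emptyset\},
$$
and let $X(A)$ be the largest size of a separated subset of $U(A)$. Both can only grow when elements are deleted from $A$.

For $n\in I$, choose by a fixed rule a maximal family of pairwise disjoint sets $\omega\subset A$ belonging to $\bigcup_{z\in Z_n}\Omega_z$. Let $D_n$ be its union. For $\bn=(n_1,\dots,n_r)\in I^r$, put
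$$
A_\bn=A\setminus(D_{n_1}\cup\cdots\cup D_{n_r}).
$$
By maximality, every $n_i$ lies in $U(A_\bn)$. We call $\bn$ \emph{clean} if the sets $D_{n_i}$ are pairwise disjoint. From now on the coordinates of $\bn$ are independent of each other and of $A$, with law $\nu$.

\begin{lem}\label{switch}
For $r\le J^9$ and any nonnegative function $f$,
$$
\E\big[\II(\bn\text{ clean})\,f(A_\bn,\bn)\big]\le2\mu^{-r}\,\E\sum_{\mathbf m\in U(A)^r}f(A,\mathbf m).
$$
\end{lem}

\begin{proof}
Fix $\bn$. A value of $A$ for which $\bn$ is clean is determined by $A'=A_\bn$ and the $r$ deleted families. Its probability is $\Prob(A=A')\prod q(\omega)$, the product running over all deleted sets $\omega$. By Lemma \ref{sums} (iii), the sum of these products over all possible families is at most
$$
\prod_{i=1}^r\prod_{z\in Z_{n_i}}\prod_{\omega\in\Omega_z}(1+q(\omega))\le2\prod_{i=1}^rw_{n_i}^{-1}.
$$
Moreover $\bn\in U(A')^r$. Multiply by $f(A',\bn)\prod_i\nu(n_i)$ and sum over $A'$ and $\bn$.
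\end{proof}

\begin{lem}\label{spread}
Fix $A\in\cG_J$ and $r\le J^9$. Then $\bn$ is clean with probability $1-o(1)$. If $U(A)=\emptyset$, then $\Prob(m\in U(A_\bn))\ll rJ2^{-J/s}$ for every $m\in I$.
\end{lem}

\begin{proof}
If $n\in I_j$ and $a\in D_n$, then $a\in A\cap[1,2^{j+1}]$ and
$$
n\in a+B^{(j)}+(s-1)\big(A\cap[1,2^{j+1}]\big).
$$
Given $n\in I_j$, this has probability $\ll J2^{-j/s}$, and there are $\ll2^{j/s}$ possible values of $a$. So $\pi_a=\nu\{n:a\in D_n\}$ satisfies
$$
\max_a\pi_a\ll J2^{-J/s},\qquad\sum_a\pi_a\ll J .
$$
The probability that $\bn$ is not clean is at most $r^2\sum_a\pi_a^2=o(1)$. For the second assertion, fix a representation in $A$ of an element of $Z_m$. If $m\in U(A_\bn)$, one of its summands has been deleted.
\end{proof}

\subsection{Proof of Proposition \ref{tail}}
Put
$$
k=\lfloor\mu/(16e^2\kappa)\rfloor,\qquad h=J^6,\qquad K=hk,
$$
so that $J^8\ll K\le J^9$. Consider the sets $A\in\cG_J$ with $U(A)=\emptyset$. Call such a set \emph{fragile} if a random $k$-tuple $\bn$ satisfies $X(A_\bn)\ge16k$ with probability at least $1/2$, and \emph{stable} otherwise.

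\smallskip
(i) \emph{Fragile sets.} Fix a fragile $A$. Split a random $K$-tuple $\bn$ into $h$ independent $k$-tuples $\bn_1,\dots,\bn_h$. Choose by a fixed rule a separated set $V_i\subset U(A_{\bn_i})$ of size $16k$ if one exists, and put $V_i=\emptyset$ otherwise. The $V_i$ are independent. With probability $1-o(1)$, at least $h/4$ of them are nonempty. By Lemma \ref{spread}, the probability that an element of some $V_i$ is adjacent to an element of another is
$$
\ll h^2\cdot kJ^2\cdot kJ2^{-J/s}=o(1).
$$
All the $V_i$ lie in $U(A_\bn)$. Hence, with probability at least $1/2$, the tuple $\bn$ is clean and $X(A_\bn)\ge4K$. Lemma \ref{switch} yields
$$
\Prob(A\text{ fragile})\le4\mu^{-K}\,\E\big[|U|^K\II(X\ge4K)\big],
$$
where $U=U(A)$ and $X=X(A)$.

Now $|U|\ll J^2X\le\mu X$. If $X\ge4K$, then $U$ contains at least $(X/2)^{2K}\ge(KX)^K$ ordered $2K$-tuples of pairwise nonadjacent integers. By Lemma \ref{void}, the expected number of such tuples is at most $2\mu^{2K}$. Since $\mu^2\le J^6=o(K)$, we obtain
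$$
\Prob(A\text{ fragile})\le8\big(O(\mu^2/K)\big)^K\le e^{-K}.
$$

\smallskip
(ii) \emph{Stable sets.} Call a $k$-tuple \emph{scattered} if any two of its coordinates are at distance greater than $3$ in the adjacency graph. As $\max\nu\ll2^{-J}$, a random $k$-tuple is scattered with probability $1-o(1)$. So, for stable $A$, with probability at least $1/3$ the tuple $\bn$ is clean and scattered and $X(A_\bn)<16k$. By Lemma \ref{switch},
\begin{equation}\label{stable}
\Prob(A\text{ stable})\le6\mu^{-k}\,\E\sum_{\bn\in U^k}\II(\bn\text{ scattered})\,\II(X<16k).
\end{equation}

For $n\in U$, let $d(n)\ge1$ be the number of elements of $U$ adjacent to $n$. Put $d(\bn)=\prod_id(n_i)$. The Caro--Wei inequality \cite{AS} states that $\sum_{n\in U}1/d(n)\le X$. Therefore
$$
\E\sum_{\bn\in U^k}\frac{\II(X<16k)}{d(\bn)}\le(16k)^k .
$$
If $\bn$ is scattered and $m_i$ is adjacent to $n_i$ for each $i$, the $k$ sets $Z_{n_i}\cup Z_{m_i}$ are pairwise disjoint. Lemma \ref{void}, followed by Lemma \ref{overlap} on each $I_j$, gives
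$$
\E\sum_{\bn\in U^k}\II(\bn\text{ scattered})\,d(\bn)\le2\Big(\sum_{n,m\text{ adjacent}}e^{-\lambda|Z_n\cup Z_m|}\Big)^k\le2(\kappa\mu)^k .
$$
Applying the Cauchy--Schwarz inequality in \eqref{stable}, we find
$$
\Prob(A\text{ stable})\le9(16\kappa k/\mu)^{k/2}\le9e^{-k}.
$$
Since $k\gg\mu$, the two estimates prove Proposition \ref{tail}. \qed

\subsection{The union bound}
Let $D\ge1$ be a constant, to be chosen. Suppose that $(2^J,2^{2J}]\subset sA+B$ and that the numbers $v_j$ attached to $B$ in Section \ref{sec4} satisfy
\begin{equation}\label{toomuch}
\sum_{J\le j<2J}v_j>(R+1)DJ^2+J .
\end{equation}
Discard the $j$ with $v_j<1$, and keep the best residue class modulo $R+1$. We obtain a covered configuration of mass greater than $DJ^2$. It is determined by $\mathcal J$, the intervals $I_j$, and the largest of the sets $B^{(j)}$, which has at most $2J/\lambda$ elements in $[1,2^{2J}]$. There are thus at most $e^{C_0J^2}$ possibilities, where $C_0$ depends only on $s$.

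As long as the mass exceeds $2DJ^2$, take the first $j$ with maximal $v_j$, and add to $B^{(j)}$ the least positive integer not in it. This divides $v_j>2DJ$ by $e^\lambda<2$, so $v_j\ge1$ persists. The added integer is $O(J)$, so \eqref{reg} persists too. We end with a covered configuration of mass in $(DJ^2,2DJ^2]$, belonging to a deterministic list of at most $e^{C_0J^2}$ configurations.

Choose $D$ with $c_0D\ge C_0+1$. By Proposition \ref{tail} and the Borel--Cantelli lemma, almost surely, for all large $J$, no $B$ with $(2^J,2^{2J}]\subset sA+B$ satisfies \eqref{toomuch}. Summing over powers of two $J$, we see that every complement $B$ satisfies $\sum_{R\le j<J}v_j\ll J^2$ once $J$ is large in terms of $A$ and $B$. Lemma \ref{regular} now gives Theorem \ref{th4} (i).

\section{Proof of Theorem \ref{th4}: the constructions}\label{sec6}

Both constructions start from a bound for the number of uncovered integers that holds for all small sets $B$ at once.

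\begin{lem}\label{uniform}
Almost surely, for all large integers $M$, all intervals $Q\subset(2M,M^2]$ and all $B\subset[1,M]$ with $|B|\le\log^2M$,
$$
|Q\setminus(S+B)|\le e\,|Q|\,e^{-\lambda|B|}+\log^8M .
$$
\end{lem}

\begin{proof}
We may assume $B\ne\emptyset$. Put $\mu=|Q|e^{-\lambda|B|}$ and $r=\lfloor\log^4M\rfloor$. Each set $n-B$ meets at most $\log^4M$ sets of the same form. If the inequality fails, there are thus at least $(e\mu)^r$ ordered $r$-tuples of elements $n$ of $Q\setminus(S+B)$ with pairwise disjoint sets $n-B$. By Lemma \ref{void}, the expected number of such tuples is at most $2\mu^r$. Failure therefore has probability at most $2e^{-r}$, and there are only $\exp(O(\log^3M))$ pairs $(Q,B)$.
\end{proof}

\subsection{Proof of (ii)}
The construction is greedy, in the tradition of Lorentz \cite{Lo}. Each new element finishes the covering of one block, and also reduces the uncovered part of the next few blocks at the expected rate.

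Put $\rho=1-e^{-\lambda}$. Fix $\varepsilon=\varepsilon(s)\in(0,1/60]$ with $(2/\rho)^{30\varepsilon}\le e^{\lambda/(8s)}$, and let
$$
M_k=\lfloor\varepsilon ke^{\lambda k}\rfloor,\qquad P_k=(M_{k-1},M_k],\qquad Q_k=(3M_k,3M_{k+1}].
$$

\begin{lem}\label{equi}
Almost surely, for all large $k$, the set $A\cap P_k$ is nonempty and the following holds. For every $T\subset(3M_k,k^9M_k]$ with $|T|\le k$, the proportion of $b\in A\cap P_k$ with $(T-b)\cap S=\emptyset$ is $e^{-\lambda|T|}+O(M_k^{-1/(4s)})$.
\end{lem}

\begin{proof}
Write $M=M_k$ and $N=k^9M$. Let $f_T(A)$ be the number of such $b$, and put $\sigma=\sum_{b\in P_k}p_b\asymp M^{1/s}$. Adding $b$ to $A$ can affect the event $(T-b)\cap S=\emptyset$ only if $T-2b$ meets $(s-1)A$. By Lemma \ref{sums} (i), this has probability $\ll kM^{-1/s}$. So Lemma \ref{void} gives
$$
\E f_T=\sigma\big(e^{-\lambda|T|}+O(M^{-1/(4s)})\big).
$$

We bound the numbers of representations by the argument of Erd\H os and Tetali \cite{ET}. Let $\cG$ be the family of $E\subset[1,N]$ such that, for no $t\le s$ and $z\le N$, does $E$ contain $k$ pairwise disjoint supports of representations of $z$ with $t$ summands. By Lemma \ref{sums} (i),
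$$
\Prob(A\cap[1,N]\notin\cG)\le sN\,O(1)^k/k!\le N^{-2}.
$$
For $E\in\cG$, let $r_t$ be the maximum over $z\le N$ of the number of unordered representations of $z$ with $t$ summands in $E$. Every representation meets a maximal disjoint family, so $r_t\le tk\,r_{t-1}$. Hence $r_s\le s!\,k^{s-1}$.

Deleting $a$ from $E\in\cG$ changes the status of $b\ne a$ only if $b$ is a summand in a representation, with $s$ summands in $E$, of an element of $T-a$. Thus $f_T$ changes by at most $1+ksr_s\le k^{s+1}$. Apply Lemma \ref{conc} with $u=k^3$, and sum over the $e^{O(k^2)}$ sets $T$. Almost surely, for large $k$, we have $|f_T-\E f_T|\le M^{3/(4s)}$ for all $T$. It remains to divide by $f_\emptyset=|A\cap P_k|$.
\end{proof}

Fix $A$ for which Lemmas \ref{uniform} and \ref{equi} hold, and take $k_0$ large. Let $b_1,\dots,b_{k_0}\le M_{k_0}$ be the first elements of $A$. We shall choose $b_k\in A\cap P_k$ for $k>k_0$. Write
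$$
U_{k,i}=Q_i\setminus(S+\{b_1,\dots,b_k\}),\qquad h_i=\lceil8\lambda^{-1}\log i\rceil .
$$
We consider only indices $i$ with $i-h_i\ge k_0$. For them we shall ensure that $U_{i,i}=\emptyset$ and that
\begin{equation}\label{inv}
|U_{k,i}|\le V_{k,i}:=6\varepsilon i\,e^{\lambda(i-k)}(1+1/h_i)^{k-i+h_i}\qquad(i-h_i\le k<i).
\end{equation}
We have $|Q_i|\le2\varepsilon ie^{\lambda i}$, because $3(e^\lambda-1)<2$. So for $k=i-h_i$, the bound \eqref{inv} follows from Lemma \ref{uniform} with $M=M_i$, whatever the earlier choices.

Suppose that $b_1,\dots,b_{k-1}$ have been chosen. Put $T=U_{k-1,k}$, or $T=\emptyset$ if $k-h_k<k_0$. Then $|T|\le30\varepsilon k$ by \eqref{inv}. Let $T'\subset(3M_k,k^9M_k]$ be disjoint from $T$, with $|T'|\le2$. By Lemma \ref{equi} and inclusion--exclusion, the proportion of $b\in A\cap P_k$ with $T-b\subset S$ and $(T'-b)\cap S=\emptyset$ is
$$
\rho^{|T|}e^{-\lambda|T'|}+O\big(2^{|T|}M_k^{-1/(4s)}\big)=\rho^{|T|}\Big(e^{-\lambda|T'|}+O\big(M_k^{-1/(8s)}\big)\Big).
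$$
The case $T'=\emptyset$ shows that some $b\in A\cap P_k$ satisfies $T-b\subset S$. Choose $b_k$ uniformly among these. Then $T$ becomes covered, and
\begin{equation}\label{pair}
\Prob\big((T'-b_k)\cap S=\emptyset\big)=e^{-\lambda|T'|}+O\big(M_k^{-1/(8s)}\big).
\end{equation}

We must maintain \eqref{inv} for the $O(\log k)$ indices $i$ with $i-h_i<k<i$. For these, $Q_i\subset(3M_k,k^9M_k]$, and $V=V_{k-1,i}$ satisfies $k\ll V\ll k^9$. By \eqref{pair}, the variable $|U_{k,i}|$ has mean at most $e^{-\lambda}V+o(1)$ and variance at most $V+o(1)$. Since $V_{k,i}=e^{-\lambda}(1+1/h_i)V$, Chebyshev's inequality gives
$$
\Prob(|U_{k,i}|>V_{k,i})\ll h_i^2/V\ll(\log k)^2/k .
$$
The sum over $i$ is less than $1$, so a suitable $b_k$ exists.

The set $B=\{b_1,b_2,\dots\}\subset A$ is a complement of $S$. For $x\in P_k$ with $k$ large, we have $B(x)\le k=\lambda^{-1}(\log x-\log\log x)+O(1)$. This proves (ii).

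\subsection{Proof of (iii)}
Put $\delta=1/(20s)$. For a large integer $N$, put
$$
M=\lfloor N^{1-2\delta}\rfloor,\qquad k=\big\lceil\lambda^{-1}(\delta\log N-2\log\log N)+C_1\big\rceil,
$$
where $C_1$ is large in terms of $s$. The second moment computation below is the one familiar from the domination number of a random graph; see Wieland and Godbole \cite{WG}.

\begin{lem}\label{cover}
Almost surely, for all large $N$, every $T\subset(2M,2N]$ with $|T|\le10N^\delta$ is contained in $S+B$ for some $B\subset(M/2,M]$ with $|B|\le k$.
\end{lem}

\begin{proof}
Fix $T\ne\emptyset$, and put $r=\lfloor N^\delta\rfloor$. Take $c_1,\dots,c_r$ independently and uniformly in $(M/2,M]$. Let $f(A)$ be the probability that some $k$ of them form a suitable set $B$. We first show that $\E f=1-o(1)$, uniformly in $T$.

With probability $1-o(1)$, the $O(N^{2\delta})$ integers $t-c_i$, $t\in T$, are all distinct. Fix such $c_i$, and apply Poisson approximation to the union of the families $\Omega^*_{t-c_i}$. By Lemma \ref{sums}, the array $(\II(t-c_i\in S))_{t,i}$ is within total variation distance $O(N^{4\delta}M^{-1/s}\log M)=o(1)$ of an array of independent Bernoulli variables with mean $1-e^{-\lambda}$.

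In the independent array, let $Y$ count the sets of $k$ columns having a $1$ in every row. Put $\theta=|T|e^{-\lambda k}\le10e^{-\lambda C_1}\log^2N$. Two random sets of $k$ columns share exactly $j$ columns with probability at most $(k^2/r)^j$. Hence
$$
\frac{\E Y^2}{(\E Y)^2}\le\sum_{j=0}^k\Big(\frac{k^2}r\Big)^j\Big(\frac{1-2e^{-\lambda k}+e^{-\lambda(2k-j)}}{(1-e^{-\lambda k})^2}\Big)^{|T|}\le\sum_{j=0}^k\Big(\frac{k^2}r\Big)^j\exp\big(2\theta e^{-\lambda(k-j)}\big).
$$
The terms $j\le k/2$ contribute $1+o(1)$. The others contribute at most $2e^{2\theta}(k^2/r)^{k/2}$. This is $o(1)$ for large $C_1$, because $k\log(r/k^2)\sim\delta^2\lambda^{-1}\log^2N$. So $Y>0$ with probability $1-o(1)$, as claimed.

Let $\cG$ be the family of subsets of $[1,2N]$ with at most $2(2N)^{1/s}$ elements. Deleting one element from such a set destroys $O(N^{1-1/s})$ sums. It therefore changes $f$ by
$$
\ll r|T|N^{1-1/s}/M\ll N^{4\delta-1/s}.
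$$
Apply Lemma \ref{conc} on $[1,2N]$ with $u=N^{2\delta}$; its hypothesis on $\cG$ follows from Chernoff's bound. As $6\delta<1/(2s)$, the probability that $A\cap[1,2N]\in\cG$ and $f(A)=0$ is at most $2\exp(1-N^{2\delta})$. There are only $\exp(O(N^\delta\log N))$ sets $T$, and the lemma follows.
\end{proof}

Fix $A$ for which Lemmas \ref{uniform} and \ref{cover} hold. By Proposition \ref{crit} applied to the sequence $\NN$, we may also assume that $S$ meets $[y-(1+\delta)\lambda^{-1}\log y,\,y)$ for all large integers $y$.

Put $n_0=2\min S$. Suppose that $N'\ge\min S$ and $B'\subset[1,N']$ satisfy $(n_0,2N']\subset S+B'$. We start with $N'=\min S$ and $B'=\emptyset$. Take $N$ very large, and put $B_0=B'\cup(N',N'+h]$, with $h$ chosen so that
$$
|B_0|=\lfloor(1-\delta)\lambda^{-1}\log N\rfloor .
$$
Since $(1+\delta)(1-2\delta)<1-\delta$, the set $S$ meets $[y-h,y)$ whenever $\min S<y\le2M$. Hence $(n_0,2M]\subset S+B_0$. By Lemma \ref{uniform}, at most $10N^\delta$ integers of $(2M,2N]$ lie outside $S+B_0$. Cover them by Lemma \ref{cover}. We obtain $B''\subset[1,N]$ such that
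$$
B''\cap[1,N']=B',\qquad(n_0,2N]\subset S+B'',
$$
and
$$
|B''|\le\lambda^{-1}(\log N-2\log\log N)+C_1+1 .
$$
Repeat the construction with $(B'',N)$ in place of $(B',N')$. The union of the resulting sets satisfies (iii), and Theorem \ref{th4} is proved.

\end{document}
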